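\documentclass[conference,9pt]{IEEEtran}
\usepackage{amsmath,amssymb,braket}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{defn}{\textbf{Definition}}
\newtheorem{lem}{\textbf{Lemma}}
\newtheorem{thm}{\textbf{Theorem}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SU}{\mathrm{SU}(2)}

\begin{document}

\title{Size-Optimal Quantum State Preparation from LimTDD without Ancilla Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many quantum algorithms start by preparing a state from a classical description. The Local Invertible Map Tensor Decision Diagram (LimTDD) is a very compact description, but existing algorithms for it either use ancilla qubits or pay for every reduced path of the diagram, and there can be exponentially many such paths. This paper removes both costs. An $n$-qubit LimTDD with $N$ nodes and $L$ non-identity unitary factors on its edges can be prepared exactly with $O(N+L)$ $CX$ and single-qubit gates and no ancilla. If the factors come from a fixed finite group, such as the Pauli group or an XP group of fixed precision, $O(nN/\log N)$ gates suffice, again with no ancilla. For $N\le 2^{(1-\varepsilon)n}$, both bounds are optimal in the worst case, even among circuits with unlimited ancillas. The main tool is an exact ancilla-free circuit of size $O(2^m)$ for an arbitrary permutation of the basis states of $m$ qubits.
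\end{abstract}

\section{Introduction}

Quantum computers promise large speed-ups in tasks such as simulating molecules and solving linear systems. These speed-ups usually assume that a suitable input state is available, so the cost of quantum state preparation (QSP) is part of the cost of the algorithm. A general $n$-qubit state needs $\Theta(2^n)$ gates \cite{mottonen,sbm}. Efficient preparation must therefore exploit structure in the state.

Decision diagrams expose such structure by storing repeated sub-vectors only once. Mozafari et al.\ \cite{mozafari} used them to prepare states with one ancilla, at a cost proportional to the number of paths. Tanaka et al.\ \cite{tanaka} obtained a cost linear in the number of nodes by spending one ancilla per node, and Hegeman et al.\ \cite{hegeman} extended this to weighted d-DNNF. Recently, Jiang et al.\ \cite{jiang} gave an ancilla-free method for diagrams with scalar weights that uses $O(n)$ gates per edge.

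LIMDD \cite{limdd} and LimTDD \cite{limtdd} also identify sub-vectors that differ by a tensor product of single-qubit operators. This can make the diagram exponentially smaller. Hong et al.\ \cite{hong} showed that a LimTDD with $p$ reduced paths can be prepared with one ancilla and $O(n^2p)$ gates. Their later paper \cite{hong2} treats other ancilla budgets, but its ancilla-free algorithm still scales with $p$. The number $p$ can be exponential in $n$ even with only two nodes per level.

This paper determines the worst-case gate complexity of the problem and attains it without ancillas. Let $N$ be the number of nodes and $L$ the number of non-identity single-qubit factors on the edges. We prove three results.
\begin{itemize}
\item Every LimTDD with unitary factors can be prepared with $O(N+L)$ gates and no ancilla (Theorem~\ref{thm:main}). The circuit size is thus linear in the size of the description.
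\item For factors from a fixed finite group, $O(nN/\log N)$ gates suffice, although $L$ can be of order $nN$ (Theorem~\ref{thm:finite}).
\item Neither bound can be improved by more than a constant factor, with any number of ancillas (Theorem~\ref{thm:lower}).
\end{itemize}
Table~\ref{tab:cmp} compares these bounds with earlier ones. For scalar weights, where $L=0$, the first result improves the ancilla-free bound of \cite{jiang} by a factor of $n$.

\begin{table}[t]
\centering
\caption{Preparing an $n$-qubit diagram with $N$ nodes, $p$ reduced paths and $L$ local factors. Always $N\le np$ and $L=O(nN)$.}
\label{tab:cmp}
\begin{tabular}{llcl}
\hline
Method & Edge weights & Ancillas & Gates\\
\hline
\cite{tanaka,hegeman} & scalars & $O(N)$ & $O(N)$\\
\cite{jiang} & scalars & $0$ & $O(nN)$\\
Theorem~\ref{thm:main} & scalars & $0$ & $O(N)$\\
\hline
\cite{hong} & local unitaries & $1$ & $O(n^2p)$\\
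\cite{hong2} & local unitaries & $0$ & $p\cdot\mathrm{poly}(n)$\\
\cite{hong2} & local unitaries & $N$ & $O(nN)$\\
Theorem~\ref{thm:main} & local unitaries & $0$ & $O(N+L)$\\
Theorem~\ref{thm:finite} & fixed finite group & $0$ & $O(nN/\log N)$\\
\hline
\end{tabular}
\end{table}

Section~\ref{sec:bg} fixes the circuit model and reviews the closest work, and Section~\ref{sec:dd} recalls LimTDD. Section~\ref{sec:alg} develops the algorithm, which Section~\ref{sec:ex} runs on an example. Section~\ref{sec:cx} proves the upper and lower bounds. Section~\ref{sec:disc} discusses their scope, and Section~\ref{sec:con} concludes.

\section{Background}\label{sec:bg}

\subsection{Quantum Circuits}

A \emph{gate} is a $CX$ gate between any two qubits or an arbitrary single-qubit unitary. The \emph{cost} of an operator is the number of gates in an exact circuit for it. Unless stated otherwise, the circuit uses only the qubits on which the operator is defined. Logarithms are to base 2.

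Let $R_y(\theta)=e^{-i\theta Y/2}$ and $R_z(\theta)=e^{-i\theta Z/2}$. Both satisfy $XR(\theta)X=R(-\theta)$. Every element of $\SU$ is conjugate to some $R_z(\theta)$ and has an Euler decomposition $R_z(\alpha)R_y(\beta)R_z(\gamma)$.

A \emph{multiplexer} is a unitary $\sum_x\ket{x}\!\bra{x}\otimes U(x)$. We call $x$ the \emph{address} and the remaining qubits the \emph{targets}. Conjugating a multiplexer by a permutation of the addresses gives another multiplexer. We use four standard facts.
\begin{itemize}
\item[F1.] A multiplexer with $m$ address qubits and one target costs $O(2^m)$, and so does a diagonal unitary on $m$ qubits. The angles can be computed in $O(m2^m)$ operations \cite{mottonen,sbm}.
\item[F2.] An $X$ gate with $c\ge1$ controls costs $O(c)$ if one further qubit, in an arbitrary state, may be borrowed and returned unchanged \cite{barenco}.
\item[F3.] Every permutation of $\{0,1\}^m$ is a product of $2m-1$ maps, each of which XORs into one bit a Boolean function of the other bits. These are the stages of the Bene\v{s} network, and they can be found in $O(m2^m)$ operations \cite{benes,waksman}.
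\item[F4.] The Fourier transform on $w$ qubits, $\ket{y}\mapsto 2^{-w/2}\sum_\mu e^{2\pi i\mu y/2^w}\ket{\mu}$, costs $O(w^2)$ \cite{nc}.
\end{itemize}

\subsection{Quantum State Preparation}

\subsubsection{Definition and Objective}
Given a description of an $n$-qubit state $\ket{\psi}$, we want a circuit on $n$ qubits that maps $\ket{0^n}$ to $\ket{\psi}$. As in \cite{hong}, we build a circuit that reduces $\ket{\psi}$ to $\ket{0^n}$ and then invert it.

\subsubsection{Existing Approaches and Limitations}
The algorithm of \cite{hong} processes a node once for each reduced path leading to it. The node-based algorithms of \cite{tanaka,hong2} avoid this repetition by recording the path in ancillas. A variant with logarithmically many ancillas, and logarithmically many controls on each gate, is sketched in \cite{hong2}.

A second approach merges the paths that enter a node. Sequential generation of matrix product states does this with a small bond register \cite{schon}, which can be kept in idle data qubits, as in \cite{bellante}. A generic step of that method has a cost quadratic in the bond dimension, and the bond dimension of a LimTDD state can be exponential in $N$ \cite{limdd}. Jiang et al.\ \cite[Cor.~S6]{jiang} merge incoming edges by Givens rotations, each costing $O(n)$.

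Our algorithm is also sequential, and it cancels edge operators from the top down as in \cite{hong}. The difficulty is to spend only $O(1)$ gates per edge and per factor. This requires permuting $2^m$ basis states with $O(2^m)$ gates and no workspace. Reversible synthesis gives $O(m2^m/\log m)$ \cite{wuli}, which a counting argument shows to be optimal for such circuits over a finite gate set \cite{spmh}. Boolean oracles of size $O(2^m/m)$ would suffice, and Nie and Zi \cite{niezi} obtain them using exponentially many ancillas. We reach this size with none, by storing many bits in each rotation angle.

\section{Representing Quantum States by LimTDD}\label{sec:dd}

We number the qubits $q_1,\dots,q_n$ from the root downwards. As in \cite{hong}, every path meets all $n$ qubits in this order.

\begin{defn}[LimTDD \cite{limdd,limtdd}]
An $n$-qubit LimTDD $\F$ has levels of nodes $V_0,\dots,V_n$, where $V_0=\{r\}$ holds the root and $V_n=\{v_T\}$ the terminal. For $d<n$, a node $v\in V_d$ has edges $e=(v,b)$ with $b\in\{0,1\}$. Each leads to a node $u_e\in V_{d+1}$ and has a weight $\lambda_eO_e$, where $\lambda_e\in\mathbb C$ and
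\[
O_e=O_{e,d+2}\otimes\cdots\otimes O_{e,n}.
\]
The \emph{factor} $O_{e,j}$ is an invertible operator on $q_j$. The nodes denote the unnormalised vectors $\ket{v_T}=1$ and
\begin{equation}\label{eq:sem}
\ket{v}=\sum_{e=(v,b)}\lambda_e\ket{b}\otimes O_e\ket{u_e}.
\end{equation}
The root has an incoming edge with a weight $\lambda_\F O_\F$ of the same form on all $n$ qubits. The diagram represents the unit vector $\ket{\F}=\lambda_\F O_\F\ket{r}$.
\end{defn}

We assume that all factors are unitary, as Pauli and XP operators are. The algorithm of \cite{hong} needs this too, since it applies $O_e^\dag$ as a gate. Section~\ref{sec:disc} explains why the assumption cannot be dropped. After moving phases into the scalars, we may take all factors in $\SU$.

We delete edges with $\lambda_e=0$ and any nodes that become unreachable. Write $W_d=|V_d|$ and $N=\sum_{d<n}W_d$. Let $L$ be the number of non-identity factors, including those of $O_\F$. Since $1\le W_{d+1}\le2W_d$, we have $W_d\le 2^d$ and $n\le N<2^n$.

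A \emph{reduced path} is a root-to-terminal path after parallel edges have been identified \cite{hong}. If there are $p$ of them, then $N\le np$.

\section{Ancilla-Free State Preparation Based on LimTDD}\label{sec:alg}

The algorithm repeats two operations: cancelling the operators on the edges of a level, and merging the edges that enter the same node. We first build circuits for both.

\subsection{Basic Constructions}

The first lemma is a form of the controlled-rotation identity of \cite{barenco}. It lets us use a circuit that is correct on only some of the addresses.

\begin{lem}[Restriction]\label{lem:gate}
Let $S$ be a set of addresses, $T$ a non-empty set of targets, and $R\in\{R_y,R_z\}$. Let $E$ be a multiplexer that applies $\bigotimes_{j\in T}R(\theta_j(x)/2)$ at each $x\in S$ and is arbitrary at other addresses. Let $F$ apply $X$ to all of $T$ if $x\in S$, and do nothing otherwise. Then $EFE^\dag F$ applies $\bigotimes_{j\in T}R(\theta_j(x))$ at each $x\in S$ and the identity elsewhere. Moreover, $F$ consists of $2(|T|-1)$ $CX$ gates and one $X$ gate conditioned on $x\in S$.
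\end{lem}
\begin{IEEEproof}
Outside $S$ the product is $EE^\dag=I$. Inside $S$, target $j$ receives $R(\theta_j/2)XR(-\theta_j/2)X=R(\theta_j)$. To obtain $F$, apply the conditioned $X$ to one target and conjugate it by $CX$ gates from that target to the others.
\end{IEEEproof}

We often take $S$ to be the set where a part $z$ of the address has a fixed value $\gamma$. Inside $E$, the qubits of $z$ can then serve as workspace with known contents. This is the idea of conditionally clean ancillas \cite{nzs,khattar}. Combined with unary decoding of the address, it gives the circuit that cancels edge operators.

\begin{lem}[Local operators]\label{lem:mux}
Consider a multiplexer with $m$ address qubits and $U(x)=\bigotimes_jU_j(x)$, where $U_j(x)\in\SU$. If $U_j(x)\ne I$ for only $K$ pairs $(x,j)$, it costs $O(2^m+K)$.
\end{lem}
\begin{IEEEproof}
If $m<4$, apply F1 to each of the at most $K$ active targets. Otherwise, the Euler decomposition reduces the task to three multiplexers of the form $U_j(x)=R(\theta_j(x))$. Each has a single axis and at most $K$ non-zero angles.

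Let $s=\lfloor\log(m/2)\rfloor$ and write $x=(y,z)$, where $y$ has $s$ bits. Since $z$ has $m-s\ge2^s$ qubits, we can name $2^s$ of them $B_0,\dots,B_{2^s-1}$. For a value $\gamma$ of $z$, define the circuit $P_\gamma$ as follows. XOR $\gamma$ into $z$ and flip $B_0$. Then, for $i=0,\dots,s-1$ and all $\beta<2^i$, swap $B_\beta$ with $B_{\beta+2^i}$ controlled on bit $i$ of $y$. This permutes the addresses and costs $O(m)$. If $z=\gamma$ initially, then afterwards $B_\beta=1$ exactly for $\beta=y$.

Let $K_\gamma$ be the number of non-zero angles $\theta_j(\beta,\gamma)$, and skip $\gamma$ if $K_\gamma=0$. For each such angle, let $C_\gamma$ apply $R(\theta_j(\beta,\gamma)/2)$ to target $j$, controlled on $B_\beta$. Use Lemma~\ref{lem:gate} with $E=P_\gamma^\dag C_\gamma P_\gamma$, with $S=\{z=\gamma\}$, and with $T$ the set of targets of $C_\gamma$. The conditioned $X$ costs $O(m)$ by F2, borrowing a qubit of $y$. Thus all addresses with $z=\gamma$ are handled at cost $O(m+K_\gamma)$. The sum over $\gamma$ is $O(m2^{m-s}+K)$, and $2^s>m/4$.
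\end{IEEEproof}

The next lemma is the key step. It looks up a word of $\Theta(k)$ bits in a table with $2^k$ entries, at the cost that F1 charges for a single bit.

\begin{lem}[Word lookup]\label{lem:word}
Let $w\ge1$, $k\ge5w$ and $f:\{0,1\}^k\to\{0,\dots,2^w-1\}$. On registers of $k$, $1$ and $w$ qubits, the permutation
\[
A_f:\ket{u,t,y}\mapsto\ket{u,\,t,\,y+(-1)^tf(u)\bmod 2^w}
\]
costs $O(2^k)$.
\end{lem}
\begin{IEEEproof}
Put $Q=2^w$ and $\theta(u)=2\pi f(u)/Q$. As in Fourier addition \cite{draper}, conjugation by the Fourier transform on $y$ turns $A_f$ into the diagonal operator
\[
D\ket{u,t,\mu}=e^{i(-1)^t\mu\,\theta(u)}\ket{u,t,\mu},\qquad 0\le\mu<Q.
\]
By F4 it suffices to implement $D$.

Write $u=(P,\sigma)$, where $P$ has $2w$ bits and is read as a point of the plane $\mathbb F_Q^2$. List the field elements as $c_0,\dots,c_{Q-1}$. A line $\{(\xi,c_j\xi+\eta):\xi\in\mathbb F_Q\}$ is said to have \emph{class} $j$. There are $Q^2$ such lines in all. Exactly one line of each class passes through $P$, and any two of these meet only in $P$.

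For a line $\Lambda$, define the real number $\Theta_\Lambda(\sigma)=\sum_{P'\in\Lambda}\theta(P',\sigma)$. Define two Boolean functions of $(P,\mu)$:
\begin{itemize}
\item $\alpha_\Lambda=1$ iff $\Lambda$ contains $P$ and has class less than $\mu$;
\item $\beta_{P'}=1$ iff $P'\ne P$ and $P'$ lies on a line with $\alpha_\Lambda=1$.
\end{itemize}
The $\mu$ lines with $\alpha_\Lambda=1$ cover $P$ exactly $\mu$ times, and they cover every other point at most once. Hence
\begin{equation}\label{eq:plane}
\mu\,\theta(P,\sigma)=\sum_\Lambda\alpha_\Lambda\,\Theta_\Lambda(\sigma)-\sum_{P'}\beta_{P'}\,\theta(P',\sigma).
\end{equation}

So $D$ is a product of $2Q^2$ diagonal operators $e^{i\,h(P,\mu)g(\sigma)Z}$, where $h$ is Boolean, $g$ is real, and $Z$ acts on $t$. Implement each by Lemma~\ref{lem:gate} with $E=e^{ig(\sigma)Z/2}$ and $F=X^{h(P,\mu)}$. The multiplexer $E$ has $k-2w$ address qubits, and $F$ has $3w$. By F1 the total cost is
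\[
2Q^2\cdot O(2^{k-2w}+2^{3w})=O(2^k+2^{5w})=O(2^k).
\]
\end{IEEEproof}

Equation~\eqref{eq:plane} recovers one table entry from many disjoint sets of stored sums, a device familiar from coding theory \cite{fvy}. Using redundancy to obtain many evaluations for the price of one is the idea behind Uhlig's mass-production theorem and Kretschmer's quantum version of it \cite{kretschmer}. Here all the evaluations add up in one phase, so no further registers are needed.

\begin{lem}[Boolean control]\label{lem:bool}
For $m\ge1$, $f:\{0,1\}^m\to\{0,1\}$ and $U\in\SU$, the multiplexer $\sum_x\ket{x}\!\bra{x}\otimes U^{f(x)}$ costs $O(2^m/m)$.
\end{lem}
\begin{IEEEproof}
For $m<8$ use F1. Otherwise, change basis on the target so that $U=R_z(\theta)$. Let $w=2^\rho$ be the largest power of two with $w\le m/8$. Write $x=(u,j,z)$, where $j$ has $\rho$ bits and $z$ has $w+1$ bits. Since $\rho+1\le w$, the register $u$ has $k=m-\rho-w-1\ge6w$ bits.

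For each value $\gamma$ of $z$, pack $w$ values of $f$ into the word
\[
f_\gamma(u)=\sum_{i=0}^{w-1}2^if(u,i,\gamma).
\]
Let $P_\gamma$ XOR $\gamma$ into $z$ and then apply $A_{f_\gamma}$, with $z$ serving as the registers $(t,y)$. This permutes the addresses. If $z=\gamma$ initially, then afterwards $y=f_\gamma(u)$, so bit $j$ of $y$ equals $f(x)$.

Let $C$ apply $R_z(\theta/2)$ to the target iff bit $j$ of $y$ is 1. It is addressed by $(j,y)$, so it costs $O(2^{\rho+w})=O(2^k)$ by F1. Now use Lemma~\ref{lem:gate} with $E=P_\gamma^\dag CP_\gamma$ and $S=\{z=\gamma\}$. This applies $U^{f(x)}$ on $S$ and the identity elsewhere, at cost $O(2^k)$ by Lemma~\ref{lem:word} and F2. Over all $2^{w+1}$ values of $\gamma$, the cost is $O(2^{k+w+1})=O(2^m/w)$, and $w>m/16$.
\end{IEEEproof}

\begin{lem}[Permutations]\label{lem:perm}
Every permutation of the basis states of $m$ qubits costs $O(2^m)$.
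\end{lem}
\begin{IEEEproof}
The case $m=1$ is trivial. Otherwise, implement each of the $2m-1$ maps in F3 by Lemma~\ref{lem:bool} with $U=iX$, at cost $O(2^m/m)$ each. The product is the desired permutation times a known diagonal unitary, which F1 removes.
\end{IEEEproof}

\subsection{Branch Merging}

The edges entering different nodes form disjoint sets. The following lemma merges all these sets at once, whatever their sizes.

\begin{lem}[Merging]\label{lem:merge}
Let $\ket{\phi_1},\dots,\ket{\phi_c}$ be unit vectors on $m$ qubits with pairwise disjoint supports in the computational basis. Let $x_1,\dots,x_c$ be distinct $m$-bit strings. Some unitary of cost $O(2^m)$ maps $\ket{\phi_i}$ to $\ket{x_i}$ for every $i$.
\end{lem}
\begin{IEEEproof}
Identify strings with integers. Let the $i$th support have size $g_i$, where $2^{s_i}\le g_i<2^{s_i+1}$.

\emph{Step 1: round the sizes down.} Choose $g_i-2^{s_i}\le g_i/2$ disjoint pairs in the $i$th support, for every $i$. Permute the basis so that the two members of each pair differ only in the last bit. One multiplexer targeting the last qubit then rotates the amplitudes of each pair onto its first member, and acts as the identity on all other strings. The supports remain disjoint and now have sizes $2^{s_i}$.

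\emph{Step 2: align.} Permute the supports into consecutive intervals $I_i$, starting at 0 and in order of non-increasing size. Each interval is then \emph{aligned}, meaning that it starts at a multiple of its length.

\emph{Step 3: collapse.} For $j=1,\dots,m$, apply a multiplexer whose target is the $j$th least significant qubit and whose address is the $m-j$ more significant qubits. An address names an aligned interval $J$ of length $2^j$. If $J$ lies in no $I_i$, choose the identity. If $J\subseteq I_i$, then by induction on $j$ the part of the $i$th vector in $J$ is supported on the first elements of the two halves of $J$. Choose a unitary that rotates these two amplitudes onto the first element of $J$. By F1, this step costs $\sum_jO(2^{m-j})=O(2^m)$.

\emph{Step 4: relabel.} The $i$th vector is now a phase times the first basis state of $I_i$. A permutation and a diagonal unitary take it to $\ket{x_i}$.

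Steps 1, 2 and 4 cost $O(2^m)$ by Lemma~\ref{lem:perm} and F1.
\end{IEEEproof}

\subsection{Algorithm}

Give the nodes $v\in V_d$ distinct labels $\ell(v)$ of $c_d=\lceil\log W_d\rceil$ bits. Note that $c_d\le d$ and $c_{d+1}\le c_d+1$. An edge $e=(v,b)$ gets the label $\ell(e)=\ell(v)b$. Working down from $a_r=1$, define
\begin{align}
a_u&=\Big(\sum_{e=(v,b):\,u_e=u}a_v^2\,|\lambda_e|^2\Big)^{1/2},\label{eq:a}\\
\ket{\phi_u}&=\frac1{a_u}\sum_{e=(v,b):\,u_e=u}a_v\lambda_e\ket{\ell(e)}.\label{eq:phi}
\end{align}
Every node is reachable, so $a_u>0$. After $d$ rounds, Algorithm~\ref{alg:main} holds the state $\lambda_\F\ket{\Phi_d}$, where
\begin{equation}\label{eq:inv}
\ket{\Phi_d}=\sum_{v\in V_d}a_v\ket{\ell(v)\,0^{d-c_d}}\otimes\ket{v}.
\end{equation}
The first $d$ qubits record which node has been reached, but not the path that led to it. This is why each node is processed only once.

\begin{algorithm}
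\caption{$\textsc{LevelPre}(\F)$}\label{alg:main}
\begin{algorithmic}[1]
\Require An $n$-qubit LimTDD $\F$ with unitary factors.
\Ensure An $n$-qubit circuit preparing $\ket{\F}$ up to a global phase.
\State $cir\gets$ the single-qubit gates of $O_\F^\dag$
\For{$d=0,\dots,n-1$}
\State $m\gets c_d+1$
\State If $m\ne d+1$, append a swap of $q_m$ and $q_{d+1}$\label{ln:swap}
\State Append the multiplexer addressed by $q_1,\dots,q_m$ that applies $O_e^\dag$ at $\ell(e)$ for each edge $e$ leaving $V_d$, and $I$ at unused addresses\label{ln:mux}
\State Append a unitary on $q_1,\dots,q_m$ that maps $\ket{\phi_u}$ to $\ket{\ell(u)\,0^{m-c_{d+1}}}$ for all $u\in V_{d+1}$\label{ln:merge}
\EndFor
\State \Return the inverse of $cir$
\end{algorithmic}
\end{algorithm}

\begin{lem}[Correctness]\label{lem:correct}
Round $d$ maps $\ket{\Phi_d}$ to $\ket{\Phi_{d+1}}$, and the returned circuit prepares $\ket{\F}$.
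\end{lem}
\begin{IEEEproof}
Expand each $\ket{v}$ in \eqref{eq:inv} by \eqref{eq:sem}. After line~\ref{ln:swap} the vector is
\[
\sum_{e=(v,b),\ v\in V_d}a_v\lambda_e\ket{\ell(e)\,0^{d+1-m}}\otimes O_e\ket{u_e}.
\]
Line~\ref{ln:mux} removes every $O_e$. Grouping the terms by $u_e$ gives
\[
\sum_{u\in V_{d+1}}a_u\ket{\phi_u}\ket{0^{d+1-m}}\otimes\ket{u}.
\]
The $\ket{\phi_u}$ are unit vectors by \eqref{eq:a}. Their supports are disjoint because an edge enters only one node. So Lemma~\ref{lem:merge} provides the unitary in line~\ref{ln:merge}, and the result is $\ket{\Phi_{d+1}}$.

Finally, $O_\F^\dag\ket{\F}=\lambda_\F\ket{\Phi_0}$ and $\ket{\Phi_n}=a_{v_T}\ket{0^n}$. Hence $cir$ maps $\ket{\F}$ to a multiple of $\ket{0^n}$, and by unitarity the multiple is a phase.
\end{IEEEproof}

\section{An Example}\label{sec:ex}

For even $n$, consider
\begin{equation}\label{eq:chi}
\ket{\chi_n}\propto\sum_x(-1)^{\sum_{i=1}^{n/2}x_ix_{i+n/2}}\ket{x},
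\end{equation}
where $x$ ranges over the $n$-bit strings with no two adjacent ones.

\subsection{Initial Setup}

Each level $0<d<n$ has two nodes, $v_d$ and $v_d'$, reached when the last bit read is 0 or 1, respectively. We label them 0 and 1. With root $v_0$ and $v_n=v_n'=v_T$,
\[
\ket{v_d}=\ket0\ket{v_{d+1}}+\ket1\,O_d\ket{v'_{d+1}},\qquad
\ket{v'_d}=\ket0\ket{v_{d+1}}.
\]
Here $O_d$ is $Z$ on $q_{d+1+n/2}$ if $d<n/2$, and the identity otherwise. Thus $N=2n-1$ and $L=n/2$.

\subsection{Step-by-Step Reduction}

Take $n=4$ and omit the normalisation $1/\sqrt8$.
\begin{enumerate}
\item \textbf{Round 0.} A $CZ$ gate on $q_1,q_3$ cancels $O_0$ and leaves $\ket{\Phi_1}=\ket0\ket{v_1}+\ket1\ket{v_1'}$.
\item \textbf{Round 1.} Applying $Z$ to $q_4$ at the address $q_1q_2=01$ gives $(\ket{00}+\ket{10})\ket{v_2}+\ket{01}\ket{v_2'}$. Two different reduced paths enter $v_2$. Merging them gives $\ket{\Phi_2}=\sqrt2\ket{00}\ket{v_2}+\ket{10}\ket{v_2'}$.
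\item \textbf{Round 2.} Swapping $q_2$ and $q_3$ gives $(\sqrt2\ket{000}+\ket{100})\ket{v_3}+\sqrt2\ket{010}\ket{v_3'}$. Merging gives $\ket{\Phi_3}=\sqrt3\ket{000}\ket{v_3}+\sqrt2\ket{100}\ket{v_3'}$.
\item \textbf{Round 3.} Swapping $q_2$ and $q_4$ gives $(\sqrt3\ket{00}+\sqrt3\ket{01}+\sqrt2\ket{10})\ket{00}$, which is merged into $\sqrt8\ket{0000}$.
\end{enumerate}

\subsection{Resulting Quantum Circuit}

For any $n$, a round uses at most one swap, one $Z$ gate with at most two controls, and one unitary on $q_1,q_2$. The circuit therefore has $O(n)$ gates. Section~\ref{sec:disc} shows that the number of reduced paths is exponential in $n$.

\section{Complexity}\label{sec:cx}

\subsection{Time Complexity}

Suppose the input lists only the non-identity factors, and count arithmetic operations and elementary functions at unit cost. In Lemma~\ref{lem:word}, the line sums take $O(2^{k+w})$ operations and the calls to F1 take $O(k2^k)$. Since Lemma~\ref{lem:bool} uses $w\le m/8$, the circuits of Lemmas~\ref{lem:perm} and~\ref{lem:merge} are built in $O(m^22^{9m/8})=O(2^{6m/5})$ operations. The circuit of Lemma~\ref{lem:mux} is built in $O(2^m+K)$ operations. In round $d$ we have $2^m<4W_d$, so Algorithm~\ref{alg:main} runs in time $O(L+N^{6/5})$, whatever the number of paths.

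\subsection{Gate Complexity}

\begin{thm}\label{thm:main}
The state of a LimTDD with $N$ non-terminal nodes and $L$ non-identity unitary factors can be prepared exactly with $O(N+L)$ gates and no ancilla qubit.
\end{thm}
\begin{IEEEproof}
Algorithm~\ref{alg:main} is correct by Lemma~\ref{lem:correct}. Let $L_d$ count the non-identity factors on the edges leaving $V_d$. Since $2^m<4W_d$, round $d$ costs $O(W_d+L_d)$ by Lemmas~\ref{lem:mux} and~\ref{lem:merge}. Sum over $d$ and add one gate for each non-identity factor of $O_\F$.
\end{IEEEproof}

In applications, the factors are Pauli operators or XP operators of a fixed precision. For such groups, a diagram with dense edge operators needs asymptotically fewer gates than it has factors. On narrow levels, the proof groups targets with equal columns of factors, in the manner of \cite{pmh}.

\begin{thm}\label{thm:finite}
Fix a finite group of single-qubit unitaries. For $n\ge2$, the state of an $n$-qubit LimTDD with $N$ non-terminal nodes and factors in this group can be prepared exactly with $O(nN/\log N)$ gates and no ancilla qubit. The implied constant depends only on the group.
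\end{thm}
\begin{IEEEproof}
After rescaling by phases, the factors lie in a finite group $G\subset\SU$ of order $g\ge2$. Put $\kappa=\lfloor\frac14\log_gn\rfloor$, so that $g^\kappa\le n^{1/4}$. We may assume $n$ is large enough that $\kappa\ge2$. The root edge and lines~\ref{ln:swap} and~\ref{ln:merge} cost $O(N)$ in total, which is within the bound because $\log N<n$. It remains to reduce the cost of line~\ref{ln:mux}.

\emph{Wide levels.} Suppose $W_d\ge N^{1/4}$, so that $m\ge\frac14\log N$. For each target $j$ and each $U\in G$, use Lemma~\ref{lem:bool} to apply $U^\dag$ at the addresses $\ell(e)$ with $O_{e,j}=U$. The level costs $O(n2^m/m)=O(nW_d/\log N)$.

If $N>n^2$, the other levels contain at most $nN^{1/4}<N^{3/4}$ nodes. Lemma~\ref{lem:mux} handles them with $O(nN^{3/4})$ gates, and we are done. So assume $N\le n^2$. Then $\kappa=\Omega(\log N)$, and all remaining levels have $W_d<\sqrt n$.

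\emph{Claim.} Consider a multiplexer with $2^m\le4\sqrt n$ addresses and factors $U_j(x)\in G$. Suppose its targets fall into at most $n^{1/4}$ classes, with the same function $U_j(\cdot)$ throughout each class. Then it costs $O(n)$.

To prove the claim, fix a class $T$ and an element $U\in G$. Change basis on $T$ so that $U=R_z(\theta)$. Use Lemma~\ref{lem:gate} with the uncontrolled operator $E=R_z(\theta/2)^{\otimes|T|}$ and with $S$ the set of addresses where this class receives $U$. By F1 this costs $O(2^m+|T|)$. The sum over $T$ and $U$ is $O(n^{3/4}+n)$, as claimed.

\emph{Medium levels.} Suppose a remaining level has $2W_d>\kappa$. Split its edges into at most $4W_d/\kappa$ batches of at most $\kappa$ edges, and use one multiplexer per batch. Classify the targets $j$ by the tuple $(O_{e,j})_e$ over the batch. There are at most $g^\kappa\le n^{1/4}$ classes, so the claim applies. The level costs $O(nW_d/\kappa)$.

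\emph{Thin levels.} The levels still left have $2W_d\le\kappa$. Cut each maximal run of them greedily into blocks of consecutive levels with $\sum2W_d\le\kappa$. Unless a block ends at level $n-1$, adding the next level would make this sum exceed $\kappa$. Each level lies in at most one block and follows at most one block. Hence there are at most $4N/\kappa+1$ blocks, and it suffices to process each with $O(n)$ gates.

Let a block consist of levels $d,\dots,d+s-1$. Take as address the label qubits $q_1,\dots,q_{c_d}$ together with $q_{d+1},\dots,q_{d+s}$. These are $m=c_d+s\le\kappa$ qubits, so $2^m\le n^{1/4}$. A label $\ell(v)$ and bits $b_1,\dots,b_i$ specify at most one path of length $i$ from $v$. Let $M_i$ be the multiplexer, addressed by the label and $q_{d+1},\dots,q_{d+i}$, that applies $O_e^\dag$ for the last edge $e$ of this path, and $I$ if there is no such path. Applying \eqref{eq:sem} $s$ times gives
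\[
M_s\cdots M_1\ket{\Phi_d}=\sum_\pi a_v\lambda_\pi\ket{\ell(v)\,0^{d-c_d}\,b_1\cdots b_s}\ket{u_\pi}.
\]
Here $\pi=(v,b_1,\dots,b_s)$ ranges over the paths through the block, $\lambda_\pi$ is the product of the scalars on $\pi$, and $u_\pi$ is its last node.

Split $M_i$ into an inner part, with targets $q_{d+i+1},\dots,q_{d+s}$, and an outer part, with targets beyond $q_{d+s}$. For $i'\ge i$, the inner part of $M_{i'}$ commutes with the outer part of $M_i$, because they share only qubits that both use as address. We can therefore apply all inner parts in order and then all outer parts in order. By F1 the inner parts cost $O(s^22^m)=O(n)$. The outer parts multiply to one multiplexer with factors in $G$. Its factor on target $j$ is determined by the address and the tuple $(O_{e,j})_e$ over the at most $\kappa$ edges of the block. By the claim, it costs $O(n)$.

Finally, at most $s$ swaps move $b_1,\dots,b_s$ next to the label. Iterating \eqref{eq:a} gives $\sum_{\pi:u_\pi=u}a_v^2|\lambda_\pi|^2=a_u^2$. So one use of Lemma~\ref{lem:merge}, with the paths grouped by last node, yields $\ket{\Phi_{d+s}}$ at cost $O(2^m)$.
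\end{IEEEproof}

\textbf{Special Case:} A tower diagram has $N=n$. For a fixed finite group, Theorem~\ref{thm:finite} improves the $O(n^2)$ bound of \cite{hong} to $O(n^2/\log n)$. Stabiliser states have Pauli towers \cite{limdd}, so this case includes the known bound for them \cite{ag}.

\subsection{Lower Bounds}

We apply the standard methods of counting parameters and discretising gates (see, e.g., \cite{knill}) to a suitable family of diagrams.

\begin{thm}\label{thm:lower}
Fix $0<\varepsilon<1$. Let $n\ge2/\varepsilon$, $n\le N\le2^{(1-\varepsilon)n}$ and $0\le L\le nN$. For exact preparation with any number of ancillas, the following hold, with constants depending only on $\varepsilon$.
\begin{enumerate}
\item[(a)] Some $n$-qubit LimTDD with at most $N$ non-terminal nodes and at most $L$ non-identity unitary factors requires $\Omega(N+L)$ gates.
\item[(b)] Some $n$-qubit LimTDD with at most $N$ non-terminal nodes and factors in $\{I,X\}$ requires $\Omega(nN/\log N)$ gates.
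\end{enumerate}
\end{thm}
\begin{IEEEproof}
Put $k=\lfloor\log(N/n)\rfloor$, $W=2^k$, $h=\lfloor\varepsilon n/2\rfloor$ and $t=n-k-h\ge h$. Split the qubits into registers $x,y,z$ of sizes $k,h,t$. The diagram starts with a complete binary tree on $x$. Each of its $W$ branches continues with its own chain of $h$ nodes on $y$, in which both edges of a node lead to the next node. All these chains end in one common chain on $z$. No level has more than $W$ nodes, so there are at most $nW\le N$ non-terminal nodes. Also, $hW=\Omega(N)$ and $htW=\Omega(nN)$.

A circuit with $s$ gates touches at most $2s$ ancillas, so we may assume it has $n+2s$ qubits. Its \emph{layout} specifies the type and position of each gate. Its \emph{output} is the reduced density matrix of the $n$ data qubits. Shorter circuits are padded with identity gates.

(a) Let the common chain represent $\ket{+}^{\otimes t}$. Give the high edge of node $j$ in chain $x$ the weight $e^{i\varphi_{xj}}\bigotimes_l\mathrm{diag}(1,e^{i\theta_{xjl}})$, acting on $z$. Let all the $\varphi_{xj}$ and $\min(L,htW)$ of the $\theta_{xjl}$ vary, and set the other angles to zero. The amplitudes are
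\[
2^{-n/2}\exp\Big(i\sum_jy_j\big(\varphi_{xj}+\sum_l\theta_{xjl}z_l\big)\Big).
\]
Each $e^{i\varphi_{xj}}$ and $e^{i\theta_{xjl}}$ is a ratio of two amplitudes. The density matrices of these states therefore form an embedded torus of dimension $hW+\min(L,htW)=\Omega(N+L)$.

For a fixed layout, the output is a smooth function of at most $4s$ real parameters. There are finitely many layouts, so the set of all outputs has Hausdorff dimension at most $4s$. It can contain the torus only if $s=\Omega(N+L)$.

(b) Let the common chain represent $\ket{0^t}$. For each $x$, choose a matrix $M_x\in\mathbb F_2^{t\times h}$. On the high edge of node $j$ in chain $x$, place $X$ on the qubits of $z$ selected by column $j$ of $M_x$. This gives $2^{htW}$ states, proportional to $\sum_{x,y}\ket{x,y,M_xy}$. Two different choices $M,M'$ have inner product
\[
\Pr_{x,y}[M_xy=M'_xy]\le1-\frac1{2W},
\]
so their trace distance is at least $1/(2W)$.

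Suppose each state can be prepared with $s$ gates. We may assume $s\le nN$, since otherwise there is nothing to prove. Partition $\mathrm U(2)$ into $O((sW)^4)$ cells of diameter at most $1/(4sW)$ in operator norm. If two circuits have the same layout and their corresponding gates lie in the same cells, their outputs are within trace distance $1/(4W)$. They cannot then prepare different states of the family. Hence, for a constant $C$,
\[
2^{htW}\le\big(C(n+2s)^2(sW)^4\big)^s=N^{O(s)},
\]
which gives $s=\Omega(nN/\log N)$.
\end{IEEEproof}

\section{Comparison and Discussion}\label{sec:disc}

The comparisons in this section are analytical. We report no experiments.

\subsection{Comparison with Earlier Methods}

Since $N\le np$ and $L=O(nN)$, the bound of Theorem~\ref{thm:main} is never asymptotically worse than the $O(n^2p)$ bound of \cite{hong}. The state $\ket{\chi_n}$ of \eqref{eq:chi} shows that it can be exponentially better, whichever Pauli or XP diagram is used in the given qubit order.

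Indeed, Pauli and XP operators preserve support sizes, and at most exchange the two halves of a vector. Consider a node equivalent to $\ket{v_d}$ under such operators, with $d\le n-2$. Its children are equivalent to $\ket{v_{d+1}}$ and $\ket0\ket{v_{d+2}}$, in some order. Their support sizes are different Fibonacci numbers, so they are different nodes. The least number $p_d$ of reduced paths below such a node thus satisfies $p_d\ge p_{d+1}+p_{d+2}$. Hence $p=2^{\Omega(n)}$, whereas Algorithm~\ref{alg:main} uses $O(n)$ gates.

A diagram with scalar weights in the same order is also exponentially large. Different admissible prefixes of length $n/2$ that end in 0 give different signs to the suffixes of weight one, and the same sign to the zero suffix. So their sub-vectors are not proportional.

\subsection{Discussion}

The unitarity assumption cannot be removed unless $\mathrm{NP}\subseteq\mathrm{BQP}$. Given a graph on $n$ vertices, build a tower as follows. For each graph edge $\{j,l\}$ with $j<l$, the node of $q_j$ has a factor on $q_l$, namely $\mathrm{diag}(1,2^n)$ on its low edge and $\mathrm{diag}(2^n,1)$ on its high edge. The amplitude of $x$ is then proportional to $2^{n\cdot\mathrm{cut}(x)}$. Measuring the state returns a maximum cut with probability at least $1-2^{-n}$. A polynomial-time compiler for arbitrary invertible factors would therefore solve MAX-CUT in quantum polynomial time.

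Our bounds have three limitations. First, they count arbitrary single-qubit gates at unit cost, as \cite{hong} does. Lemma~\ref{lem:word} relies on fine rotation angles, so we make no claim about $T$-count, and we have not optimised depth. Second, the savings in Lemma~\ref{lem:bool} are asymptotic. On small levels, direct synthesis of the merging unitary is likely to be cheaper. Third, the methods of \cite{tanaka,hegeman} also accept descriptions with skipped variables or no fixed variable order, which we do not treat.

\section{Conclusion}\label{sec:con}

A LimTDD with unitary factors can be compiled into an exact, ancilla-free circuit whose size is linear in that of the diagram. For Pauli and fixed-precision XP factors, $O(nN/\log N)$ gates suffice. The matching lower bounds show that, for $N\le2^{(1-\varepsilon)n}$, ancillas can reduce the worst-case gate count by at most a constant factor. It remains open whether the same sizes can be reached together with optimal depth, and whether the linear-size circuits for free diagrams and d-DNNF can also be made ancilla-free.

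\end{document}
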